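\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}

\title{What three observables of a finite Markov chain determine:\\ occupation laws and bags of words}
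\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many time averages does it take to identify a Markov chain? Let $A(T)$ be the integral up to
time $T$ of a vector observable $f$ of an irreducible chain on $d$ states. We show that 3
coordinates suffice, for every $d$ and every chain. If $f$ is in general position in $\R^3$ and the
start is positive, then the law of $A(T)$ at one time determines the joint law of all $d$ occupation
times at every time. From the stationary start it therefore determines the generator up to time
reversal and reversals of memoryless blocks. With 2 observables in general position this holds for
generic chains but not for all, and with 1 observable it fails on an open set when $d\ge4$. We also
treat hidden chains. A stationary hidden Markov model with an invertible irreducible transition
matrix and emission laws of Kruskal rank at least 4 is determined, up to the same reversals, by its
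unordered samples of lengths at most $2d-1$. For a generic aggregated chain with at least 3 classes,
the law of the times spent in the classes during one window determines the law of the whole
aggregated path up to time reversal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that an instrument reports only a few time averages of a continuous-time Markov chain
$(\xi_t)$ on $[d]=\{1,\dots,d\}$. How much of the generator $Q$ can be recovered from their
distribution? For an observable $f\colon[d]\to\R^r$ put
\[
 A(T)=\int_0^Tf(\xi_t)\,dt=\sum_iO_i(T)f(i),
\]
where $O_i(T)$ is the time spent at $i$ before $T$. We ask how large $r$ has to be for the law of
$A(T)$ to identify the chain.

Pemmasani~\cite{pem} settled the case in which the whole vector $O(T)$ is observed, which takes
$r=d-1$. Let $Q$ be irreducible, with stationary law $\pi$ and time reversal $Q^*$. A set $B$ with
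$2\le|B|\le d-1$ is a \emph{memoryless block} if, for each $l\notin B$, neither $q_{il}$ nor
$q_{li}/\pi_i$ depends on $i\in B$. To reverse $B$ is to replace $q_{ij}$ by $\pi_jq_{ji}/\pi_i$ for
$i,j\in B$. By \cite[Theorem~1]{pem}, the generators with the same stationary law of $O(T)$ as $Q$
are those reached from $Q$ or $Q^*$ by such reversals. Their number is a power of 2, and generically
they are just $Q$ and $Q^*$. The proof reads the principal minors of a bordered generator off the
coefficients of a polynomial in $d+1$ variables. For fixed $r$ the corresponding polynomials have
only $O(d^{r+1})$ coefficients, and the minors cannot be read off. We show that nevertheless
nothing is lost at $r=3$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{p{0.33\textwidth}p{0.43\textwidth}l}
\hline
Law that is observed & What it determines & Source\\
\hline
all $d$ occupation times & every $Q$, up to reversals & \cite{pem}\\
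3 observables & every $Q$, up to reversals & Thm.~\ref{thm:three}\\
2 observables & a generic $Q$ up to time reversal, but not every $Q$ up to reversals & Thm.~\ref{thm:fewer}\\
1 observable & less than this, on an open set of $Q$ & Thm.~\ref{thm:fewer}\\
bags of words & a hidden Markov model, up to reversals & Thm.~\ref{thm:bags}\\
times in 3 or more classes & generically, the law of the aggregated path up to time reversal & Thm.~\ref{thm:aggregated}\\
\hline
\end{tabular}
\caption{Observations without time order, from the stationary start.}
\end{table}

\subsection{Three observables}

Call $f$ \emph{$p$-general} if its values at any $p$ or fewer distinct states are affinely
independent. For $d\ge4$, 4-general means that no 4 values are coplanar, and 3-general that no 3 are
collinear. A start is \emph{positive} if it charges every state.

\begin{introtheorem}[three observables]\label{thm:three}
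Let $Q$ be an irreducible generator on $[d]$, let $\mu$ be a positive start, and let
$f\colon[d]\to\R^r$ be 4-general. For any generator $Q'$ and any start $\mu'$ on $[d]$ the following
are equivalent.
\begin{enumerate}[(i)]
\item For one $T>0$, the laws of $A(T)$ under $(Q,\mu)$ and $(Q',\mu')$ agree.
\item For every $T>0$, the laws of $O(T)$ under $(Q,\mu)$ and $(Q',\mu')$ agree.
\end{enumerate}
For $\mu=\pi$ they hold if and only if $\mu'=\pi$ and $Q'$ arises from $Q$ by a sequence of time
reversals and reversals of memoryless blocks.
\end{introtheorem}

There is no genericity assumption on $Q$, and one explicit $f$ serves for all chains at once. If
$g\colon[d]\to\R$ is injective, then $f=(g,g^2,g^3)$ is 4-general. So the joint law of the sample
mean, variance and third moment of a signal over one window says as much about the chain as the law
of the signal's whole histogram. The theorem also applies to the counts of 3 Poisson detectors with
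intensities $f(\xi_t)$ in one time bin, because their generating function is the Laplace transform of
$A(T)$.

For the proof, write the transform of $A$ as a quotient $N/P$ of polynomials in 4 variables. The
surface $\{P=N=0\}$ is the union of a half that belongs to $Q$ and a half that belongs to its
reversal. Near infinity each half has one sheet for every pair of states, and a second generator
with the same law has to choose one of the 2 sheets for every pair. Analytic continuation ties the
choices together on triples of states (Lemma~\ref{lem:continuation}). This is where the third
observable is used. We then show that a choice that is consistent on triples, and keeps the row sums,
comes from reversals (Theorem~\ref{thm:colors}). The argument uses no theorem on principal minors, so
it also gives a new proof of the description in~\cite{pem}.

\subsection{Fewer observables}

\begin{introtheorem}[fewer observables]\label{thm:fewer}
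\leavevmode
\begin{enumerate}[(a)]
\item For each irreducible $Q$ and positive $\mu$, the conclusion of Theorem~\ref{thm:three} holds
for all $f\colon[d]\to\R^2$ outside a proper algebraic subset.
\item Let $f$ be 3-general. If the irreducible $Q$ is reversible, or lies outside a proper algebraic
subset of the generators, then the stationary law of $A(T)$ at one $T>0$ determines $Q$ up to time
reversal.
\item For $d=9$ there are a 3-general $f\colon[d]\to\R^2$ and 2 stationary irreducible chains whose
laws of $A(T)$ agree for all $T$ and whose laws of $O(T)$ do not.
\item Let $d\ge4$ and let $f\colon[d]\to\R$ be injective. For every $Q$ in a nonempty open set of
generators with positive rates, some irreducible $Q'\notin\{Q,Q^*\}$ has the same stationary law of
$A(T)$ for all $T$.
\end{enumerate}
\end{introtheorem}

This is proved in Section~\ref{sec:fewer}. By (c), 4-general cannot be weakened to 3-general in
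Theorem~\ref{thm:three}, and general position in the plane is not enough.

\subsection{Bags of words}

A hidden Markov model consists of a discrete-time chain on $[d]$, with transition matrix $M$, and
emission laws $e_1,\dots,e_d$ on a measurable space. Given the chain, the outputs
$\eta_1,\eta_2,\dots$ are independent, and each has the emission law of the current state. The
\emph{bag} of length $N$ is the multiset $\{\eta_1,\dots,\eta_N\}$. We say that the emissions have
\emph{Kruskal rank at least $p$} if any $p$ or fewer of them are linearly independent. Memoryless
blocks and reversals of $M$ are those of the generator $M-I$.

\begin{introtheorem}[bags of words]\label{thm:bags}
Consider a stationary hidden Markov model whose transition matrix $M$ is irreducible and invertible,
and whose emissions have Kruskal rank at least 4. Take any second model with at most $d$ states and
any start. The laws of the bags of lengths $1,\dots,2d-1$ agree if and only if, after relabeling its
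states, the second model has the same emissions and the same start, and its transition matrix arises
from $M$ by time reversals and reversals of memoryless blocks.

For each such $M$ the same is true on an alphabet of 3 letters, for all emissions outside a proper
algebraic subset.
\end{introtheorem}

The emissions are unknown here, and the number of hidden states may be far larger than the alphabet.
Thus a generic model on 3 or more letters is determined, up to the direction of time, by data that
contain no word order. Kruskal rank 3 is not enough for every model, and 2 letters are not enough
even generically (Remark~\ref{rem:bags-sharp}).

\subsection{Aggregated chains}

In an aggregated chain several states carry the same signal. Let $a\colon[d]\to[m]$ be onto, call its
fibers the classes, and call $(a(\xi_t))$ the aggregated path.

\begin{introtheorem}[aggregated chains]\label{thm:aggregated}
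Let $m\ge3$. For every irreducible $Q$ outside a proper algebraic subset of the generators, the
following holds from the stationary start. Take any second chain with at most $d$ states, any start
and any map to $[m]$. If the vector of the times spent in the $m$ classes has the same law for the 2
chains at one $T>0$, then the second aggregated path has the law of the first or of its time
reversal.
\end{introtheorem}

In~\cite{pem} the aggregated path and the occupation times are set side by side as 2 observations of
which neither determines the other. Theorem~\ref{thm:aggregated} says that, generically, the law of
the part they have in common already determines the law of the aggregated path, apart from the
direction of time.

\subsection{Related work}

The closest work is~\cite{pem}. From it we take the question, the memoryless blocks, their reading as
modules, and the fact that reversing them keeps the transform (Lemma~\ref{lem:reversal}). The use of
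transcendence to pass from one time to all times is also from there. Its converse rests on the
theorems of Loewy~\cite{loewy} and of Chatterjee, Ghosh, Gurjar and Raj~\cite{cggr} on matrices with
equal principal minors. Those theorems, and the reconstruction in~\cite{aravind}, start from
$\det(\diag x+R)$ in all $d$ variables.

Splitting a complete intersection into 2 determinantal halves is a classical device in the theory of
determinantal representations, see Beauville~\cite{beauville}. A related factorization appears in the
work of Al Ahmadieh on principal minors~\cite{alahmadieh}. Our combinatorial step uses the
decomposition theorem of Gallai~\cite{gallai}, and Theorem~\ref{thm:fewer}(d) uses the dressing
transformation of Zakharov and Shabat~\cite{zs}.

For ordered data, generic identifiability of hidden Markov models is due to Petrie~\cite{petrie} and
to Allman, Matias and Rhodes~\cite{amr}. Alexandrovich, Holzmann and Leister~\cite{ahl} identify every
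stationary ergodic model with invertible $M$ and distinct emissions from $2d+1$ consecutive outputs.
Theorem~\ref{thm:bags} is a counterpart for unordered data. Zhu, Goldberg, Rabbat and
Nowak~\cite{zgrn} found in experiments that a bigram model can be learned from bags of words. What the
aggregated path determines is studied in~\cite{fredkinrice,larget}. Histograms of photon counts are
used to fit kinetic rates of single molecules~\cite{stk,opanasyuk}, and inverse counting
statistics~\cite{bruderer} recovers a characteristic polynomial from long-time cumulants. We know of no
earlier theorem that identifies chains of unbounded size from the law of a bounded number of time
averages.

Sections~\ref{sec:zeros} and~\ref{sec:colors} contain the geometric and the combinatorial halves of
the main argument. Section~\ref{sec:observables} deduces Theorems~\ref{thm:three} and~\ref{thm:fewer},
and Section~\ref{sec:hidden} proves Theorems~\ref{thm:bags} and~\ref{thm:aggregated}.

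\section{Setting}\label{sec:setting}

\emph{The transform.} Throughout $d\ge2$. For a real $d\times d$ matrix $R$, a real row vector $\mu$
and $X=\diag(x_1,\dots,x_d)$ put
\[
 P_R=\det(X-R),\qquad N^\mu_R=\mu\adj(X-R)\ones,\qquad F^\mu_R=N^\mu_R/P_R=\mu(X-R)^{-1}\ones .
\]
We write $R[J,C]$ for the submatrix with rows $J$ and columns $C$, and $R_J=R[J,J]$.

\emph{Frames.} A frame is a list of nonzero linear forms $x_1,\dots,x_d$ on some $\C^n$. It is
\emph{$p$-wise independent} if any $p$ or fewer of the forms are linearly independent. Two transforms
agree \emph{on the frame} if they agree as rational functions on $\C^n$, and they agree
\emph{everywhere} if they agree with $x_1,\dots,x_d$ as free variables.

The frame of an observable $f$ is $x_i(s,w)=s+w\cdot f(i)$. It is $p$-wise independent exactly when
$f$ is $p$-general. With $W=\diag(w\cdot f(i))$ the formula of Feynman and Kac reads
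\begin{equation}\label{eq:FK}
 \E_\mu e^{-w\cdot A(T)}=\mu e^{T(Q-W)}\ones ,
\end{equation}
and the Laplace transform of this in $T$ is $F^\mu_Q(x(s,w))$. So 2 chains have the same law of $A(T)$
for all $T$ exactly when their transforms agree on the frame of $f$. They have the same law of $O(T)$
for all $T$ exactly when their transforms agree everywhere.

\emph{Labels and modules.} A labeling of a finite set $V$ assigns a real number $k_{ij}$ to each
ordered pair of distinct elements. Its transpose is $k^\top_{ij}=k_{ji}$. A set $B\subseteq V$ is a
\emph{module} of $k$ if, for each $l\notin B$, the pair $(k_{il},k_{li})$ does not depend on $i\in B$.
To \emph{reverse} $B$ is to exchange $k_{ij}$ and $k_{ji}$ for all $i,j\in B$. In a \emph{sequence of
reversals} each step reverses a module of the current labeling, and $V$ itself is allowed.

For $\mu>0$ the labels of a matrix $R$ are $k_{ij}=R_{ij}/\mu_j$, and reversals act on $R$ through its
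labels and keep its diagonal. Reversing $[d]$ gives $R^\dagger=D_\mu^{-1}R^\top D_\mu$, where
$D_\mu=\diag\mu$. For $R=Q$ and $\mu=\pi$ we have $Q^\dagger=Q^*$, and the modules with
$2\le|B|\le d-1$ are the memoryless blocks.

\begin{lemma}[balance]\label{lem:balance}
Let $\mu>0$, and let $\delta$ be antisymmetric with $\sum_j\mu_j\delta_{ij}=0$ for all $i$. If $B$ is a
module of $\delta$, then $\sum_{j\in B}\mu_j\delta_{ij}=\sum_{j\notin B}\mu_j\delta_{ij}=0$ for all
$i\in B$.
\end{lemma}

\begin{proof}
The second sum is a constant $c$ on $B$, so the first is $-c$. By antisymmetry
$0=\sum_{i,j\in B}\mu_i\mu_j\delta_{ij}=-c\,\mu(B)$.
\end{proof}

\begin{lemma}[reversal, after~\cite{pem}]\label{lem:reversal}
Let $\mu>0$. Reversing a module of $R$ does not change $F^\mu_R$. If $R$ is an irreducible generator
with stationary law $\mu$, then so is the result.
\end{lemma}

\begin{proof}
Let $B$ be the module and $C$ its complement, so that $R[B,C]=\ones r$ and $R[C,B]=c\mu_B$ for a row
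$r$ and a column $c$. Transposition shows that $g=\mu_B(X_B-R_B)^{-1}\ones$ is unchanged by the
reversal. Let all $x_i$ be large and $y=(X-R)^{-1}\ones$. The rows $B$ give $\mu_By_B=(1+ry_C)g$, and
the rows $C$ give $(X_C-R_C)y_C=\ones+c(1+ry_C)g$. So $F^\mu_R=\mu y$ depends on $R_B$ only through
$g$.

For a generator with stationary law $\mu$, Lemma~\ref{lem:balance} applies to $\delta=k-k^\top$. It
shows that the reversal keeps $R\ones=0$ and $\mu R=0$. The underlying undirected graph stays
connected, and a chain with a positive stationary law has no transient states. So the result is
irreducible.
\end{proof}

\begin{lemma}[no cancellation]\label{lem:coprime}
Let the frame be 2-wise independent and $\mu>0$. Then $P_R$ and $N^\mu_R$ are coprime polynomials on
$\C^n$. If $F^{\mu'}_{R'}=F^\mu_R$ on the frame, then $P_{R'}=P_R$ and $N^{\mu'}_{R'}=N^\mu_R$ on the
frame, $\mu'=\mu$, and $R'$ has the diagonal of $R$.
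\end{lemma}

\begin{proof}
Put $\Pi_i=\prod_{j\ne i}x_j$. The homogeneous parts of $P_R$ of degrees $d$ and $d-1$ are
$\prod_ix_i$ and $-\sum_iR_{ii}\Pi_i$. The part of $N^\mu_R$ of degree $d-1$ is $\sum_i\mu_i\Pi_i$. On
the hyperplane $x_i=0$ the product $\Pi_i$ is nonzero and the other $\Pi_j$ vanish. Hence the $\Pi_i$
are linearly independent, and no $x_i$ divides $\sum_j\mu_j\Pi_j$. So the top parts of $P_R$ and
$N^\mu_R$ are coprime, and so are the polynomials. If the transforms agree, then $P_R$ divides
$P_{R'}$, which has the same top part. Thus the denominators agree, and then the numerators. Comparing
the parts of degree $d-1$ gives the rest.
\end{proof}

\section{The common zeros of numerator and denominator}\label{sec:zeros}

\subsection{The two halves and their sheets}

For a frame on $\C^n$ define the algebraic set
\[
 Y(R)=\{z\in\C^n:\ \varphi(X(z)-R)=0\text{ and }\varphi\ones=0\text{ for some row vector }\varphi\ne0\}.
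\]

\begin{lemma}[the two halves]\label{lem:halves}
For $\mu>0$ we have $\{P_R=N^\mu_R=0\}=Y(R)\cup Y(R^\dagger)$.
\end{lemma}

\begin{proof}
The substitution $\psi=D_\mu^{-1}\varphi^\top$ shows that $Y(R^\dagger)$ is the set where some column
$\psi\ne0$ has $(X-R)\psi=0$ and $\mu\psi=0$. So both sides lie in $\{P_R=0\}$. A point where $X-R$
has corank at least 2 lies in both sides, since the adjugate vanishes there. At a point of corank 1
the adjugate is $\psi\varphi$, where $\psi$ and $\varphi$ span the right and left kernels, and
$N^\mu_R=(\mu\psi)(\varphi\ones)$.
\end{proof}

We study $Y(R)$ where all but 2 or 3 of the $x_i$ are large. Let $J\subseteq[d]$ have complement $C$,
and suppose that $G=(X_C-R_C)^{-1}$ exists. Put
\[
 \widetilde R=R_J+R[J,C]\,G\,R[C,J],\qquad \beta=\ones+R[J,C]\,G\ones .
\]
The columns $C$ of $\varphi(X-R)=0$ say that $\varphi_C=\varphi_JR[J,C]G$. So $z\in Y(R)$ if and only if
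some $\varphi_J\ne0$ solves
\begin{equation}\label{eq:schur}
 \varphi_J(X_J-\widetilde R)=0,\qquad\varphi_J\beta=0 .
\end{equation}

Fix a 3-wise independent frame and finitely many matrices $R$. Let $b$ be 1 plus twice the largest
modulus of their entries, and let $|\cdot|$ be the maximum norm. We write $ij$ for the unordered pair
$\{i,j\}$. Choose a complement of $L_{ij}=\{x_i=x_j=0\}$ in $\C^n$, identify it with $\C^2$ through
$(x_i,x_j)$, and write $z=y+\zeta$ with $y\in\C^2$ and $\zeta\in L_{ij}$. For $\rho>0$ put
\[
 \Omega_{ij}=\{\zeta\in L_{ij}:|x_v(\zeta)|>\rho\text{ for all }v\ne i,j\},\qquad
 U_{ij}=\{y+\zeta:|y|<b,\ \zeta\in\Omega_{ij}\}.
\]
A point $z$ lies in $U_{ij}$ as soon as $|x_i(z)|,|x_j(z)|<b$ and all other $|x_v(z)|$ exceed a
constant, which depends only on $\rho$, $b$ and the splitting.

\begin{lemma}[sheets]\label{lem:sheets}
The open set $\Omega_{ij}$ is nonempty and connected. If $\rho$ is large, then
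$\Sigma_{ij}(R)=Y(R)\cap U_{ij}$ is the graph $y=g_R(\zeta)$ of a holomorphic map on $\Omega_{ij}$,
and
\begin{equation}\label{eq:limit}
 \lim_{t\to\infty}g_R(t\zeta)=(R_{ii}-R_{ji},\ R_{jj}-R_{ij}),\qquad\zeta\in\Omega_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
No $x_v$ with $v\ne i,j$ vanishes identically on $L_{ij}$. The complement of their zero sets in
$L_{ij}$ is therefore nonempty and path connected. A large dilate of a path in it lies in
$\Omega_{ij}$, and $t\Omega_{ij}\subseteq\Omega_{ij}$ for $t\ge1$. This proves the first claim.

Take $J=\{i,j\}$. For $|y|\le2b$ and $\zeta\in\Omega_{ij}$ we have $G=O(1/\rho)$ uniformly. So
$\beta_i,\beta_j\ne0$, the second equation of~\eqref{eq:schur} makes $\varphi_J$ a multiple of
$(\beta_j,-\beta_i)$, and the first becomes
\[
 x_i=\widetilde R_{ii}-\frac{\beta_i}{\beta_j}\widetilde R_{ji},\qquad
 x_j=\widetilde R_{jj}-\frac{\beta_j}{\beta_i}\widetilde R_{ij}.
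\]
This has the form $y=H(y,\zeta)$, where $H$ is holomorphic and lies within $O(1/\rho)$ of the right
side of~\eqref{eq:limit}. By the estimates of Cauchy, for large $\rho$ the map $H(\cdot,\zeta)$ is a
contraction of $\{|y|\le b\}$ into its interior. Its unique fixed point is holomorphic in $\zeta$.
Along a ray $G\to0$, which gives~\eqref{eq:limit}.
\end{proof}

We fix such a $\rho$ for all pairs and all our matrices, and call $\Sigma_{ij}(R)$ the \emph{sheet} of
$R$ at $ij$.

\subsection{Continuation from one sheet to another}

\begin{lemma}[continuation]\label{lem:continuation}
Let the frame be 4-wise independent on $\C^4$. Let $i,j,l$ be distinct, with $R_{il}\ne R_{jl}$ and
$R_{ij}\ne R_{lj}$. Then an algebraic subset of $\C^4$ contains $\Sigma_{ij}(R)$ if and only if it
contains $\Sigma_{il}(R)$.
\end{lemma}

\begin{proof}
Take $J=\{i,j,l\}$, and let $p$ span the line $x_i=x_j=x_l=0$. By 4-wise independence $x_v(p)\ne0$ for
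$v\notin J$. Choose a complement of this line, identify it with $\C^3$ through $(x_i,x_j,x_l)$, and
write $z=y+p/\varepsilon$. Then
\[
 G=\varepsilon\bigl(X_C(p)+\varepsilon(X_C(y)-R_C)\bigr)^{-1}
\]
extends holomorphically to $\varepsilon=0$, where it vanishes. We look for solutions
of~\eqref{eq:schur} with $\varphi_J=(1,t,-(\beta_i+t\beta_j)/\beta_l)$ and $t\ne0,-1$. The second
equation holds, and the first reads $y_v=(\varphi_J\widetilde R)_v/\varphi_v$ for $v\in J$. At
$\varepsilon=0$ the right side does not depend on $y$, and the solution is
\[
 y^0_i=R_{ii}+tR_{ji}-(1+t)R_{li},\qquad
 y^0_j=R_{jj}+\frac{R_{ij}-(1+t)R_{lj}}{t},\qquad
 y^0_l=R_{ll}-\frac{R_{il}+tR_{jl}}{1+t}.
\]
As $t\to-1$, the coordinates $y^0_i$ and $y^0_j$ tend to limits of modulus less than $b$, while
$y^0_l\to\infty$ because $R_{il}\ne R_{jl}$. As $t\to0$, the same holds for $y^0_i$ and $y^0_l$, while
$y^0_j\to\infty$ because $R_{ij}\ne R_{lj}$.

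Fix a small $\sigma>0$, and let $D$ be a thin open rectangle around the segment $[-1+\sigma,-\sigma]$
whose closure avoids $0$ and $-1$. The implicit function theorem extends $y^0$ to a holomorphic
solution $y(t,\varepsilon)$ on $D\times\{|\varepsilon|<\varepsilon_0\}$. So
\[
 \Psi(t,\varepsilon)=y(t,\varepsilon)+p/\varepsilon
\]
maps the connected set $D\times\{0<|\varepsilon|<\varepsilon_0\}$ into $Y(R)$. For small
$\varepsilon_0$ it is an immersion, since $y^0_l$ is a nonconstant M\"obius function of $t$. If $\sigma$
is small enough, the limits above show that $\Psi$ takes values in $U_{ij}$ near
$(-1+\sigma,0)$ and in $U_{il}$ near $(-\sigma,0)$. The sheets are connected complex manifolds of
dimension 2. Hence $\Psi$ maps one nonempty open set onto an open subset of $\Sigma_{ij}(R)$, and
another onto an open subset of $\Sigma_{il}(R)$. By the identity theorem, a polynomial vanishes on
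either sheet exactly when it vanishes on the image of $\Psi$.
\end{proof}

\subsection{The coloring}

Let $k$ and $k'$ be labelings of $V$, and let $\kappa$ give each unordered pair one of the colors $+$,
$-$ and $0$. Consider the following conditions, the last for positive weights $\mu$.
\begin{enumerate}[label=(C\arabic*)]
\item If $\kappa(ij)\in\{+,0\}$, then $k'_{ij}=k_{ij}$. If $\kappa(ij)\in\{-,0\}$, then
$k'_{ij}=k_{ji}$.
\item Let $h$ be one of $k,k^\top,k',k'^\top$, and let $i,j,l$ be distinct. If $h_{il}\ne h_{jl}$ and
$h_{ij}\ne h_{lj}$, then $\kappa(ij)=\kappa(il)$.
\item $\sum_{j\ne i}\mu_j(k_{ij}-k'_{ij})=0$ for every $i$.
\end{enumerate}

\begin{proposition}[the coloring]\label{prop:coloring}
Let $\mu>0$, and let $F^{\mu'}_{R'}=F^\mu_R$ on a 3-wise independent frame. Then $\mu'=\mu$, the
diagonals of $R$ and $R'$ agree, and their labels $k$ and $k'$ admit a coloring with \textup{(C1)}. If
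the frame is 4-wise independent, they admit one with \textup{(C1)} and \textup{(C2)}. If
$R\ones=R'\ones$, then \textup{(C3)} holds.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:coprime} gives $\mu'=\mu$ and the diagonal, and with them the last claim. In the 4-wise
case, compose the frame with a generic linear map $\C^4\to\C^n$. It stays 4-wise independent, so we
may take $n=4$.

By Lemmas~\ref{lem:coprime} and~\ref{lem:halves}, $Y(R)\cup Y(R^\dagger)=Y(R')\cup Y(R'^\dagger)$. So at
each $\zeta\in\Omega_{ij}$ the sets $\{g_R,g_{R^\dagger}\}$ and $\{g_{R'},g_{R'^\dagger}\}$ of values
agree. A connected complex manifold is not a union of 2 proper analytic subsets. Hence
\[
 \{\Sigma_{ij}(R),\Sigma_{ij}(R^\dagger)\}=\{\Sigma_{ij}(R'),\Sigma_{ij}(R'^\dagger)\}.
\]
Give $ij$ the color $0$ if the 4 sheets coincide. Otherwise give it the color $+$ if
$\Sigma_{ij}(R')=\Sigma_{ij}(R)$, and $-$ if $\Sigma_{ij}(R')=\Sigma_{ij}(R^\dagger)$. The 4 matrices have
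the same diagonal, so~\eqref{eq:limit} gives (C1).

For (C2), let $S$ be the one of the 4 matrices whose labels are $h$. Then $S_{il}\ne S_{jl}$ and
$S_{ij}\ne S_{lj}$. Let $S'$ be any of the 4 matrices. Since the sheets are graphs over the same set,
$\Sigma_{ij}(S')=\Sigma_{ij}(S)$ holds exactly when $Y(S')$ contains $\Sigma_{ij}(S)$. By
Lemma~\ref{lem:continuation} this is equivalent to $\Sigma_{il}(S')=\Sigma_{il}(S)$. The color of a pair
is determined by which of the 4 matrices share the sheet of $S$ there. So $\kappa(ij)=\kappa(il)$.
\end{proof}

\section{Colorings and modules}\label{sec:colors}

In this section $k$, $k'$ and $\kappa$ satisfy (C1) to (C3).

\begin{theorem}[consistent colorings]\label{thm:colors}
The labeling $k'$ arises from $k$ by a sequence of reversals.
\end{theorem}

For a real $a$, call $ij$ an \emph{$a$-pair} if $k_{ij}=k_{ji}=a$. Call it \emph{oriented} if
$k_{ij}\ne k_{ji}$. By (C1) these notions are the same for $k'$, and an oriented pair has the color $+$
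or $-$. Put $\tau_l(i)=(k_{il},k_{li})$ and $\tau'_l(i)=(k'_{il},k'_{li})$. An element $l\notin S$
\emph{separates} $S$ if $\tau_l$ or $\tau'_l$ is not constant on $S$. A set that nothing separates is a
\emph{common module}.

\subsection{Triangles and ties}

\begin{lemma}[triangles]\label{lem:triangles}
Let $i,j,l$ be distinct.
\begin{enumerate}[(a)]
\item If $ij$ is an $a$-pair and neither $il$ nor $jl$ is an $a$-pair, then $\kappa(il)=\kappa(jl)$.
\item Suppose that $\kappa(ij)$ differs from both $\kappa(il)$ and $\kappa(jl)$, and that $l$ separates
$\{i,j\}$. Then $\tau_l(i)$ and $\tau_l(j)$ agree in exactly one coordinate, and if $a$ is its value,
then $ij$ is an $a$-pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $k_{li}\ne a$ and $k_{lj}\ne a$, apply (C2) to $k$ and the triple $(l,i,j)$. If $k_{il}\ne a$
and $k_{jl}\ne a$, apply it to $k^\top$ and the same triple. Otherwise, after exchanging $i$ and $j$ if
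necessary, $k_{lj}=k_{il}=a$, while $k_{jl}\ne a$ and $k_{li}\ne a$. Now (C2) for $k$ and $(j,i,l)$
gives $\kappa(ij)=\kappa(jl)$, and (C2) for $k^\top$ and $(i,j,l)$ gives $\kappa(ij)=\kappa(il)$.

(b) By (C2) for $(i,j,l)$ and $(j,i,l)$, each of the 4 labelings $h$ satisfies
\begin{equation}\label{eq:odd}
 h_{il}\ne h_{jl}\quad\Longrightarrow\quad h_{ij}=h_{lj}\ \text{ and }\ h_{ji}=h_{li}.
\end{equation}
Suppose that $\tau_l(i)$ and $\tau_l(j)$ differ in both coordinates. Then~\eqref{eq:odd} for $k$ and
$k^\top$ gives $k_{ij}=k_{il}=k_{lj}=a$ and $k_{ji}=k_{li}=k_{jl}=a'$ with $a\ne a'$. All 3 pairs are
oriented, so $il$ and $jl$ have the sign opposite to that of $ij$. Hence one labeling
$h\in\{k',k'^\top\}$ agrees with $k$ on $il$ and $jl$ and with $k^\top$ on $ij$. It has
$h_{il}\ne h_{jl}$ and $h_{ij}=a'\ne a=h_{lj}$, against~\eqref{eq:odd}.

Suppose that $\tau_l(i)=\tau_l(j)$. Then $\tau'_l(i)\ne\tau'_l(j)$, so $il$ and $jl$ are oriented and have
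opposite signs. This forces $\kappa(ij)=0$. So $ij$ is an $a$-pair for some $a$, against (a).

Thus exactly one coordinate agrees. If $k_{li}=k_{lj}=a$ and $k_{il}\ne k_{jl}$, then~\eqref{eq:odd}
for $k$ gives $k_{ij}=k_{ji}=a$. For the other coordinate use $k^\top$.
\end{proof}

Let $s\in\{+,-\}$. We say that $v\notin S$ is \emph{$s$-tied} to $S$ if, for every real $a$, some pair
$iv$ with $i\in S$ has the color $s$ and is not an $a$-pair. Then $v$ is $s$-tied to every larger set
that avoids it. An \emph{$s$-sequence} is a sequence of distinct elements in which each term after the
first is $s$-tied to the set of earlier terms. An oriented pair of color $s$ is an $s$-sequence.

\begin{lemma}[ties]\label{lem:ties}
If $l$ separates the set $S$ of terms of an $s$-sequence, then $l$ is $s$-tied to $S$.
\end{lemma}

\begin{proof}
We may pass to the shortest initial segment that $l$ separates. Let $v$ be its last term. Then $\tau_l$
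and $\tau'_l$ are constant on $S'=S\setminus\{v\}$, and $l$ separates $\{i,v\}$ for each $i\in S'$.

Suppose that $l$ is not $s$-tied to $S$. Choose $a$ such that all pairs of color $s$ between $l$ and $S$
are $a$-pairs, and let $S_a$ be the set of $i\in S$ for which $il$ is an $a$-pair. As $l$ separates $S$,
we have $S_a\ne S$. The pairs in $S$ that have the color $s$ and are not $a$-pairs connect $S$. So if
$S_a$ is nonempty, one of them joins some $i\in S_a$ to some $j\notin S_a$.
Lemma~\ref{lem:triangles}(a), for the $a$-pair $il$, then gives $\kappa(jl)=\kappa(ij)=s$. But $jl$ is not
an $a$-pair, against the choice of $a$. Hence $S_a$ is empty, and no pair between $l$ and $S$ has the
color $s$.

Lemma~\ref{lem:triangles}(b) now applies to every pair $iv$ of color $s$ with $i\in S'$. It shows that
$iv$ is an $a'$-pair, where $a'$ is the one common coordinate of $\tau_l(i)$ and $\tau_l(v)$. This value
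does not depend on $i$. So $v$ is not $s$-tied to $S'$, a contradiction.
\end{proof}

\subsection{Finding a common module}

A module of a graph is a set of vertices to which each outside vertex is joined completely or not at
all. Two edges $il$ and $jl$ are \emph{linked} if $ij$ is not an edge. An \emph{edge class} is a class
of the equivalence relation generated by linking. We use 2 results of Gallai~\cite{gallai}. For the
second see also~\cite[Theorem~5.4]{golumbic}.
\begin{enumerate}[label=(G\arabic*)]
\item Let a graph with at least 2 vertices be connected and have a connected complement. Then its
maximal proper modules, called its \emph{parts}, partition the vertices, and the edges between different
parts form one edge class. The graph induced on a transversal of the parts is connected, has a connected
complement, and has just one edge class.
\item Let a graph with just one edge class be oriented so that any 2 linked edges both enter or both leave
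their common vertex. Then the orientation is transitive.
\end{enumerate}

\begin{proposition}[the indecomposable case]\label{prop:prime}
If there is no common module $B$ with $2\le|B|<|V|$, then $k'=k$ or $k'=k^\top$.
\end{proposition}

\begin{proof}
Suppose not. By (C1) there are oriented pairs of both signs.

\emph{Step 1, leaving a proper set.} If $Z\subsetneq V$ contains an oriented pair of color $s$, then some
$l\notin Z$ is $s$-tied to $Z$. To see this, extend the pair to a maximal $s$-sequence inside $Z$. Its set
of terms is not a common module, so some $l$ separates it. By Lemma~\ref{lem:ties}, $l$ is $s$-tied to it,
and by maximality $l\notin Z$.

Let $\Gamma_s$ be the graph of the pairs of color $s$, and let $\Lambda_a$ be the graph of the pairs that
are not $a$-pairs. Taking for $Z$ a component that contains an oriented pair, we see that $\Gamma_+$,
$\Gamma_-$ and every $\Lambda_a$ are connected on $V$.

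\emph{Step 2, the $a$-pairs do not connect $V$.} Otherwise (G1) applies to $\Lambda_a$. Linked edges of
$\Lambda_a$ have the same color by Lemma~\ref{lem:triangles}(a), so all its edges between different parts
have one color. Let $s\in\{+,-\}$ differ from that color. An oriented pair of color $s$ is an edge of
$\Lambda_a$, so it lies inside a part $Z$. Every pair of color $s$ that leaves $Z$ is an $a$-pair. This
contradicts Step 1.

\emph{Step 3, the parts of $\Gamma_-$.} The complement of $\Gamma_-$ contains $\Gamma_+$, so (G1) applies
to $\Gamma_-$. Let $Z$ be a component of the graph of $a$-pairs. It is a proper subset by Step 2. By
Lemma~\ref{lem:triangles}(a), each $l\notin Z$ is joined to all of $Z$ in a single color. So $Z$ is a proper
module of $\Gamma_-$ and lies inside a part. As $a$ was arbitrary, every pair between different parts is
oriented.

\emph{Step 4, a source.} Direct each edge $ij$ of $\Gamma_-$ between different parts from $i$ to $j$ if
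$k_{ij}>k_{ji}$. Fix a transversal, and let $il$ and $jl$ be linked edges of $\Gamma_-$ in it. The pair $ij$
is oriented and has the color $+$, so Lemma~\ref{lem:triangles}(b) shows that $\tau_l(i)=\tau_l(j)$. Thus
both edges enter $l$ or both leave it. By (G1) and (G2) the orientation on the transversal is transitive,
and it is determined by the direction of any one edge.

The graph on a transversal is not a star, since its complement is connected. So 2 transversals that differ
in one vertex have an edge in common, and they induce the same orientation between the parts. Hence all
transversals do. A transitive orientation has a source. So there is a part $Z$ such that every edge of
$\Gamma_-$ between $Z$ and its complement leaves $Z$, and there is at least one such edge. With
$\delta=k-k'$, condition (C1) gives
\[
 \sum_{i\in Z,\ j\notin Z}\mu_i\mu_j\delta_{ij}>0 .
\]
But $\delta$ is antisymmetric by (C1), so this sum equals $\sum_{i\in Z}\mu_i\sum_{j\ne i}\mu_j\delta_{ij}$.
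That is $0$ by (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
We use induction on $|V|$. By Proposition~\ref{prop:prime} we may assume that there is a common module $B$
with $2\le|B|<|V|$. Pick $v\in B$ and put $V_0=(V\setminus B)\cup\{v\}$, with the weight $\mu(B)$ at $v$.
Conditions (C1) and (C2) pass to subsets. By Lemma~\ref{lem:balance} for $\delta=k-k'$, condition (C3) holds
on $B$ and on $V_0$. So on each of these sets $k'$ arises from $k$ by a sequence of reversals.

A module of the labeling on $B$ is a module on $V$, so we can first carry out the reversals on $B$. Next let
$B_0$ be a module that is reversed on $V_0$. If $v\notin B_0$, it is a module on $V$, and we reverse it. If
$v\in B_0$, we reverse the module $B_0\cup B$ and then $B$. In both cases the effect on $V_0$ is the required
one, the labels inside $B$ are kept, and $B$ stays a module. The final labeling agrees with $k'$ on $B$ and
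on $V_0$, and $B$ is a module of both. So it is $k'$.
\end{proof}

\subsection{Rigidity of the transform}

The next theorem allows entries of any sign, which Section~\ref{sec:bags} needs.

\begin{theorem}[rigidity]\label{thm:rigidity}
Let $R$ and $R'$ be real $d\times d$ matrices with $R\ones=R'\ones$, let $\mu>0$, and let $\mu'$ be a real
row vector. For a 4-wise independent frame the following are equivalent.
\begin{enumerate}[(i)]
\item $F^{\mu'}_{R'}=F^\mu_R$ on the frame.
\item $\mu'=\mu$, and $R'$ arises from $R$ by a sequence of reversals.
\item $F^{\mu'}_{R'}=F^\mu_R$ everywhere.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:coloring} and Theorem~\ref{thm:colors} lead from (i) to (ii).
Lemma~\ref{lem:reversal} leads from (ii) to (iii), and (iii) contains (i).
\end{proof}

\begin{corollary}[generic frames]\label{cor:generic}
For each $R$ and $\mu>0$ there is a nonzero polynomial $\Delta(x_1,\dots,x_d)$ with the following property.
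If $F^{\mu'}_{R'}=F^\mu_R$ on a 3-wise independent frame on which $\Delta$ is not identically zero, then
$F^{\mu'}_{R'}=F^\mu_R$ everywhere.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:coloring}, $\mu'=\mu$, and $R'$ is one of the finitely many matrices $S$ obtained
from $R$ by exchanging the 2 labels on some set of pairs. Let $\Delta$ be the product of those polynomials
$N^\mu_SP_R-N^\mu_RP_S$ that are not zero.
\end{proof}

\section{Observables of a chain}\label{sec:observables}

\subsection{One time and three observables}

The next lemma is the function field form of the theorem of Lindemann and Weierstrass, see Ax~\cite{ax}.

\begin{lemma}[exponentials]\label{lem:exp}
Let $\theta_1,\dots,\theta_p$ be holomorphic algebraic functions on a ball in $\C^n$, no 2 of which differ by
a constant. Then the $e^{\theta_j}$ are linearly independent over the algebraic meromorphic functions on the
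ball.
\end{lemma}

\begin{proof}
Take a relation with the fewest nonzero terms, and divide it by its first term. Each partial derivative of
the result is a shorter relation, so all its terms vanish. Hence $h=e^\theta$ is algebraic for some
nonconstant difference $\theta=\theta_i-\theta_j$. Restrict to a generic line. Then $\theta$ and $h$ are
meromorphic on a compact Riemann surface, and $d\theta=dh/h$. The left side has a pole of order at least 2,
while the right side has only simple poles.
\end{proof}

\begin{proposition}[one time]\label{prop:one-time}
Let $Q$ be irreducible, let $\mu$ be positive, and let $f$ be 3-general. If the laws of $A(T)$ under $(Q,\mu)$
and $(Q',\mu')$ agree for one $T>0$, then they agree for every $T$.
\end{proposition}

\begin{proof}
Take $v\in\R^r$ such that the numbers $v_i=v\cdot f(i)$ are distinct, and put $w=tv$ in~\eqref{eq:FK}. For
large $|t|$ the matrix $Q-t\diag(v_i)$ has simple eigenvalues $\theta_i(t)$, and~\eqref{eq:FK} equals
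$\sum_i\chi_i(t)e^{T\theta_i(t)}$. Here $\chi_i=\mu E_i\ones$, and $E_i$ is the spectral projector. These
functions are algebraic, and first-order perturbation theory gives
\[
 \theta_i=-tv_i+Q_{ii}+O(t^{-1}),\qquad
 \chi_i=\mu_i+\frac1t\sum_{j\ne i}\frac{\sigma_{ij}}{v_j-v_i}+O(t^{-2}),\qquad
 \sigma_{ij}=\mu_iq_{ij}+\mu_jq_{ji}.
\]
Use primes for $(Q',\mu')$. Among the other eigenvalues of the 2 matrices, only $\theta'_i$ can differ from
$\theta_i$ by a constant. Since $\mu_i>0$, the function $\chi_i$ is not zero. So Lemma~\ref{lem:exp} gives
\[
 \theta_i-\theta'_i=c_i,\qquad\chi'_i=e^{Tc_i}\chi_i,\qquad\text{where }c_i=Q_{ii}-Q'_{ii}.
\]
This holds for an open set of $v$. For fixed $i$ the linear forms $v\mapsto v_j-v_i$, $j\ne i$, are nonzero
and pairwise not proportional, because $f$ is 3-general. So their reciprocals are linearly independent, and
$\sigma'_{ij}=e^{Tc_i}\sigma_{ij}$. Both $\sigma$ and $\sigma'$ are symmetric, so $c_i=c_j$ whenever $q_{ij}>0$.
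By irreducibility all $c_i$ are equal. Since $\mu'_i=e^{Tc_i}\mu_i$ and both starts have mass 1, they are $0$.
Thus $\theta'_i=\theta_i$ and $\chi'_i=\chi_i$. For every $T$ the 2 functions~\eqref{eq:FK} therefore agree at
$w=tv$ for large $t$, and by analyticity at all $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Clearly (ii) implies (i). If (i) holds, the transforms agree on the frame of $f$ by
Proposition~\ref{prop:one-time}. This frame is 4-wise independent, and $Q\ones=Q'\ones=0$. By
Theorem~\ref{thm:rigidity} the transforms agree everywhere, which is (ii). For $\mu=\pi$ the last claim is
Theorem~\ref{thm:rigidity}(ii). By Lemma~\ref{lem:reversal} each matrix along the sequence is an irreducible
generator with stationary law $\pi$, so each nontrivial step is a time reversal or the reversal of a
memoryless block.
\end{proof}

\begin{remark}[unknown observables]
If $f$ is injective and the start is positive, the atoms of the law of $A(T)$ are exactly the points $Tf(i)$.
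Indeed, given a sequence of visited states with at least one jump, $A(T)$ is a nonconstant affine function of
the jump times, which have a density. So among such models neither $d$ nor $f$ has to be known in advance.
\end{remark}

\subsection{Two observables and one}\label{sec:fewer}

\begin{proof}[Proof of Theorem~\ref{thm:fewer}(a) and (b)]
(a) Let $\Delta$ be the polynomial of Corollary~\ref{cor:generic} for $(Q,\mu)$. Require that $f$ be 3-general
and that $\Delta$ not vanish at the vector of the first coordinates of $f(1),\dots,f(d)$. This excludes a proper
algebraic subset. Proposition~\ref{prop:one-time} and Corollary~\ref{cor:generic} show that (i) implies (ii) in
Theorem~\ref{thm:three}. Its last claim follows from Theorem~\ref{thm:rigidity} for the coordinate frame.

(b) Let $(Q',\mu')$ give the same law as $(Q,\pi)$. By Propositions~\ref{prop:one-time}
and~\ref{prop:coloring}, conditions (C1) and (C3) hold. If $Q$ is reversible, then $k=k^\top$, and (C1) gives
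$Q'=Q$. In general put $\Phi_{ij}=\pi_iq_{ij}-\pi_jq_{ji}$ and $J_i=\{j:\kappa(ij)=-\}$. Then (C3) says that
$\sum_{j\in J_i}\Phi_{ij}=0$.

For a nonempty proper subset $J$ of $[d]\setminus\{i\}$, the sum $\sum_{j\in J}\Phi_{ij}$ is a rational function
of the rates. It is not identically zero: start from unit rates and add 1 along a cycle $i\to j\to l\to i$ with
$j\in J$ and $l\notin J$. Suppose that none of these finitely many functions vanishes at $Q$. Then each $J_i$ is
empty or is all of $[d]\setminus\{i\}$. If one is nonempty, then all are. So $Q'=Q$ or $Q'=Q^*$.
\end{proof}

\begin{example}[two independent cycles]\label{ex:product}
This proves Theorem~\ref{thm:fewer}(c). Let $K$ generate the walk on $\mathbb Z/3$ that steps forward at rate 1.
On $(\mathbb Z/3)^2$ put
\[
 Q=K\otimes I+I\otimes K,\qquad Q'=K\otimes I+I\otimes K^\top,\qquad f(u,v)=g(u)+h(v)\in\R^2 .
\]
The values of $f$ are a linear image of 9 vertices of the cube $[0,1]^6$, no 3 of which are collinear. So $f$ is
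3-general for generic $g$ and $h$. From the uniform start, $A(T)$ is a sum of 2 independent terms, and reversing
the second walk does not change the law of its term. So the laws of $A(T)$ agree.

The generator $Q'$ is neither $Q$ nor $Q^*=Q^\top$. A module of $Q$ or $Q^*$ is a module of the graph that joins
2 states when they share a row or a column. If such a module contains 2 states of a row, then it contains their
columns, and likewise with rows and columns exchanged. So it is everything. If it contains $(u,v)$ and $(u',v')$
with $u\ne u'$ and $v\ne v'$, then it contains $(u,v'')$ for the third value $v''$, and again it is everything.
By Theorem~\ref{thm:rigidity} for the coordinate frame, the laws of $O(T)$ do not agree.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:fewer}(d)]
Put $W=\diag f$. Consider a positive law $\pi$, a row $\varphi$, a column $\psi$, numbers $s_1,t_1,s_2,t_2$ and a
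matrix $Q$, all real, such that
\begin{gather*}
 \varphi\ones=\varphi W\ones=0,\qquad\pi\psi=\pi W\psi=0,\qquad\varphi\psi=1,\\
 Q\ones=0,\qquad\pi Q=0,\qquad\varphi Q=\varphi(s_1I+t_1W),\qquad Q\psi=(s_2I+t_2W)\psi .
\end{gather*}
Put $\Pi=\psi\varphi$, $L=Q-tW$ and $g=I-\Pi+\frac{t-t_2}{t-t_1}\Pi$. We have
$\Pi L(I-\Pi)=(t_1-t)\Pi W(I-\Pi)$ and $(I-\Pi)L\Pi=(t_2-t)(I-\Pi)W\Pi$. Therefore
\[
 g(Q-tW)g^{-1}=Q'-tW,\qquad Q'=Q+(t_1-t_2)(W\Pi-\Pi W).
\]
Since $g\ones=\ones$ and $\pi g=\pi$, the right side of~\eqref{eq:FK} with $\mu=\pi$ is the same for $Q$ and
$Q'$. Also $Q'\ones=0$ and $\pi Q'=0$. The eigenvectors of $W$ are multiples of coordinate vectors, and $\psi$ is
not one of them. So $Q'\ne Q$ when $t_1\ne t_2$.

We count the data, identifying $(\varphi,\psi)$ with $(c\varphi,\psi/c)$. There are $d-1$ parameters for $\pi$ and
$2(d-3)$ for $(\varphi,\psi)$. The linear equations for $Q$ are solvable exactly when
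$s_1+t_1\varphi W\psi=s_2+t_2\varphi W\psi$, which leaves 3 parameters. Their solutions differ by the matrices $EKE$,
where $E=I-\ones\pi-\Pi$ has rank $d-2$ and $K$ is arbitrary. So the data form a semialgebraic manifold of dimension
$(d-1)+2(d-3)+3+(d-2)^2=d(d-1)$.

Let $\mathcal U$ be the open subset on which $t_1\ne t_2$, both $Q$ and $Q'$ have positive rates, $Q'\ne Q^*$, and the
2 matrices $s_jI+t_jW-Q$ have rank $d-1$. It is nonempty. Indeed, start from any data with $t_1\ne t_2$, add
$c(\ones\pi-I)$ to $Q$, and subtract $c$ from $s_1$ and $s_2$. For large $c$ the rates are positive and
$s_j+t_j\pi W\ones\ne0$. Then add a small generic $EKE$ to $Q$. This keeps $Q'-Q$ and changes $Q^*-Q$, because
$d-2\ge2$. It also gives the ranks, because for $K=\lambda I$ the compression of $s_jI+t_jW-Q-EKE$ by $I-\Pi$ has a
determinant with the leading term $(s_j+t_j\pi W\ones)(-\lambda)^{d-2}$.

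On $\mathcal U$ the matrix $Q$ determines the data up to finitely many choices. It determines $\pi$. The points
$(s_j,t_j)$ are common zeros of $P_Q$ and $N^\pi_Q$ by Lemma~\ref{lem:halves}, and by Lemma~\ref{lem:coprime} there are
finitely many of these in $\C^2$. They in turn determine $\varphi$ and $\psi$. So the matrices $Q$ that occur form a
semialgebraic set of dimension $d(d-1)$, which has nonempty interior among the generators.
\end{proof}

\section{Hidden chains}\label{sec:hidden}

\subsection{Bags of words}\label{sec:bags}

\begin{proof}[Proof of Theorem~\ref{thm:bags}]
Let $\pi$ be the stationary law of $M$. Let the second model have $d'\le d$ states, transition matrix $M'$, start
$\mu'$ and emissions $e'_i$. Choose bounded real functions $g_1,\dots,g_n$ whose integrals separate the measures in
the linear span of all $e_i$ and $e'_i$. Put $g_z=\sum_jz_jg_j$, $u_i(z)=\int g_z\,de_i$ and $U=\diag(u_i)$, and define
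$u'_i$ and $U'$ likewise. The frame $(u_i)$ is $p$-wise independent when the emissions have Kruskal rank at least $p$.

The law of the bag of length $N$ determines
\[
 \E\prod_{j\le N}g_z(\eta_j)=\pi(UM)^N\ones .
\]
By the theorem of Cayley and Hamilton, the difference of these sequences for the 2 models satisfies a linear recurrence
of order at most $2d$. It vanishes at $N=0$. So if the bags of lengths $1,\dots,2d-1$ have the same laws, it vanishes
for all $N$, and
\begin{equation}\label{eq:bag}
 \pi(I-UM)^{-1}\ones=\mu'(I-U'M')^{-1}\ones .
\end{equation}
Put $R=M^{-1}$. Then $(I-UM)^{-1}=-R(U-R)^{-1}$ and $\pi R=\pi$, so the left side is $-F^\pi_R(u)$. By
Lemma~\ref{lem:coprime} its reduced denominator is $P_R(u)$, which has degree $d$ and top part $\prod_iu_i$. It divides
the nonzero polynomial $\det(I-U'M')$. That polynomial has degree at most $d'$, and its part of degree $d'$ is
$\pm\det M'\prod_iu'_i$. Hence $d'=d$, the matrix $M'$ is invertible, and after relabeling each $u'_i$ is a multiple of
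$u_i$. So $e'_i$ is a multiple of $e_i$. Both have mass 1, and therefore $e'_i=e_i$.

With $R'=M'^{-1}$, equation~\eqref{eq:bag} now says that $F^\pi_R=F^{\mu'R'}_{R'}$ on the frame $(u_i)$. Also
$R\ones=R'\ones=\ones$. If the Kruskal rank is at least 4, Theorem~\ref{thm:rigidity} shows that the transforms agree
everywhere. On 3 letters Corollary~\ref{cor:generic} shows the same, provided that the Kruskal rank is at least 3 and
that $\Delta$ does not vanish at the vector of the emission probabilities of the first letter. This excludes a proper
algebraic subset.

So~\eqref{eq:bag} holds with $U'=U$ and with the $u_i$ as free variables. Subtracting 1 and putting $x_i=1/u_i$ turns it
into $F^\pi_M=F^{\mu'}_{M'}$ everywhere. Theorem~\ref{thm:rigidity} for the coordinate frame gives $\mu'=\pi$ and the
sequence of reversals from $M$ to $M'$.

Conversely, reversals keep $F^\pi_M$. So they keep the left side of~\eqref{eq:bag} in free variables, and with it the law
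of the visit counts of the hidden chain for each $N$. That law and the emissions determine the law of the bag.
\end{proof}

\begin{remark}[sharpness]\label{rem:bags-sharp}
For an irreducible generator $Q$, the matrix $M=(I-Q)^{-1}$ is stochastic, irreducible and invertible, and the left side
of~\eqref{eq:bag} is $F^\pi_Q(\ones-u)$. Place the values of $f\colon[d]\to\R^r$ among the laws on $r+1$ letters by an
injective affine map. Then 2 such models have the same bag laws exactly when the 2 generators have the same stationary
laws of $A(T)$. So Example~\ref{ex:product} shows that Theorem~\ref{thm:bags} fails for Kruskal rank 3.
Theorem~\ref{thm:fewer}(d) shows that on 2 letters it fails for an open set of $M$ when $d\ge4$.
\end{remark}

\subsection{Aggregated chains}

Let the class $c\in[m]$ have $n_c$ states, where $m\ge3$. In this subsection $X=\diag(x_{a(i)})$ with free variables
$x_1,\dots,x_m$. Put
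\[
 P=\det(X-Q),\qquad u=\adj(X-Q)\ones,\qquad N=\pi u .
\]
This frame has repeated forms, so we do not have the sheets of Section~\ref{sec:zeros}. We show instead that $Y(Q)$ is
generically irreducible.

Compactify $\C^m$ to $(\PP^1)^m$, with $x_c=s_c/t_c$. Let $\epsilon_1,\dots,\epsilon_m$ be the unit multidegrees and
$\mathbf n=(n_1,\dots,n_m)$. Consider the map of vector bundles
\[
 \cO^d\to\mathcal F=\cO\oplus\bigoplus_{j\in[d]}\cO(\epsilon_{a(j)}),\qquad
 \varphi\mapsto\Bigl(\varphi\ones,\ \bigl(s_{a(j)}\varphi_j-t_{a(j)}(\varphi Q)_j\bigr)_j\Bigr).
\]
Up to sign its maximal minors are $P$, of multidegree $\mathbf n$, and the $u_j$, of multidegree
$\mathbf n-\epsilon_{a(j)}$. Let $\mathcal Y$ be the subscheme that they define. Its points in $\C^m$ form $Y(Q)$. Every
component of $\mathcal Y$ has codimension at most 2. If all have codimension 2, then $\mathcal Y$ is Cohen--Macaulay, and
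by the theorem of Hilbert and Burch the signed minors give an exact sequence
\begin{equation}\label{eq:HB}
 0\to\cO^d\to\mathcal F\to\mathcal I_{\mathcal Y}(\mathbf n)\to0 ,
\end{equation}
see~\cite[Theorems~18.18 and~20.15]{eisenbud}. We also use the theorem of Bertini in the following
form~\cite[Th\'eor\`eme~6.3]{jouanolou}. If a morphism from an integral complex variety to a projective space has an image
of dimension at least 2, then the preimage of a generic hyperplane is integral, of dimension one less.

\begin{lemma}[generic irreducibility]\label{lem:integral}
For a generic complex matrix $Q$ with $Q\ones=0$, the polynomial $P$ is irreducible, and $\mathcal Y$ is integral of
codimension 2 and meets $\C^m$.
\end{lemma}

\begin{proof}
Irreducibility is an open condition on polynomials of degree $d$, so for $P$ one example is enough. A directed cycle with
distinct rates $q_i$ has $P=\prod_i(x_{a(i)}+q_i)-\prod_iq_i$. As a polynomial in $x_1$ this is primitive. The criterion of
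Eisenstein applies to its reversed polynomial, at a prime $x_2+q_i$ with $a(i)=2$.

Write $\varphi(c)$ for the sum of the entries of $\varphi$ over the class $c$. Let
$Z_0\subseteq\PP^{d-1}\times\C^m$ be defined by $\varphi\ones=0$ and $\sum_cx_c\varphi(c)=0$. On the hyperplane
$\varphi\ones=0$ the second equation is a bilinear form of rank $m-1\ge2$. So $Z_0$ is integral of dimension $d+m-3$. It meets
the open set $\mathcal V$ on which all $\varphi_i$ and all $\varphi(c)$ are nonzero. For $1\le j\le d-1$, cut $Z_j$ out of
$Z_{j-1}$ by the equation
\[
 x_{a(j)}\varphi_j=\sum_i\varphi_iQ_{ij}.
\]
The first $d-1$ columns of $Q$ are free. So $Z_j$ is the preimage of a generic hyperplane under the morphism
$\gamma_j=[\varphi:x_{a(j)}\varphi_j]$ from $Z_{j-1}$ to $\PP^d$.

Suppose that $Z_{j-1}$ is integral of dimension $d+m-2-j$ and meets $\mathcal V$. On $Z_{j-1}\cap\mathcal V$ the value of
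$\gamma_j$ determines $x_{a(1)},\dots,x_{a(j)}$. At most $d-j$ variables remain. If there are any, the equation
$\sum_cx_c\varphi(c)=0$ eliminates one. So the fibers there have dimension at most $d-j-1$, and the image has dimension at
least $m-1\ge2$. By the theorem of Bertini, $Z_j$ is integral of dimension $d+m-3-j$. It meets $\mathcal V$, because a generic
hyperplane meets the image of $Z_{j-1}\cap\mathcal V$. By induction $Z_{d-1}$ is integral of dimension $m-2$. This condition on
$Q$ is constructible and holds on a dense set, so it holds on a dense open set.

Since $Q\ones=0$, the scheme $Z_{d-1}$ is defined by $\varphi\ones=0$ and $\varphi(X-Q)=0$. So it projects onto $Y(Q)$, which is
therefore nonempty and irreducible, of dimension at most $m-2$. Next consider the stratum on which $x_c=\infty$ for exactly
$p\ge1$ given classes. There $\varphi$ vanishes on these classes, and on the set $C$ of the other states it satisfies
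$\varphi_C\ones=0$ and $\varphi_C(X_C-Q_C)=0$. The entries of $Q_C$ are free, and for fixed $(\varphi,x)$ the last equation imposes
$|C|$ independent affine conditions on them. So for generic $Q$ the solutions have dimension at most
$(|C|-2)+(m-p)-|C|<m-2$. No component of $\mathcal Y$ is that small. Hence $\mathcal Y$ is irreducible of dimension $m-2$.

The fibers of $Z_{d-1}\to\mathcal Y$ are projective linear spaces, and the dimensions agree. So the bundle map has rank $d-1$ on
a dense open subset of $\mathcal Y\cap\C^m$. There we can solve for $\varphi$ with an invertible minor of order $d-1$, and the
projection is an isomorphism of schemes. Thus $\mathcal Y$ is generically reduced. As it is Cohen--Macaulay, it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aggregated}]
The generators are Zariski dense among the complex matrices with zero row sums, so we may assume the conclusions of
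Lemma~\ref{lem:integral}. Use primes for the second chain, which has $d'\le d$ states, and put
$N'=\mu'\adj(X'-Q')\ones$.

\emph{Step 1, the transforms.} This step follows~\cite{pem}. The Laplace transform of the class times at $w\in\C^m$ is the sum
of the residues in $s$ of $e^{Ts}(N/P)(s\ones+w)$. On a suitable ball of $w$ it equals $\sum_i\chi_ie^{T\theta_i}$, where the
$\theta_i$ are the distinct roots of $P(s\ones+w)$. All these functions are holomorphic and algebraic, and the same holds for the
second chain.

Since $P$ is irreducible, its roots $\theta_i$ are simple, and a polynomial that vanishes at $\theta_i(w)\ones+w$ for all $w$ in the
ball is a multiple of $P$. The polynomial $N$ is nonzero and has degree $d-1$, so no $\chi_i$ is zero. If $\theta_j-\theta_i$ were a
constant $c\ne0$, then $P(x+c\ones)=P(x)$, and the spectrum of $Q$ would be invariant under a shift. So Lemma~\ref{lem:exp} gives
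$\theta'_j=\theta_1+c$ for some $j$ and some constant $c$. Then $P(x)$ divides $P'(x+c\ones)$. As $d'\le d$, the 2 polynomials are
equal, and the spectrum of $Q'$ is that of $Q$ shifted by $c$. For any generator, $0$ is the only eigenvalue with the largest real
part. So $c=0$ and $P'=P$. Lemma~\ref{lem:exp} now gives $\chi'_1=\chi_1$. Hence $P$ divides $N'-N$, and $N'=N$ by degree. The top
part of $P$ is $\prod_cx_c^{n_c}$, so after relabeling the second chain has the same classes.

\emph{Step 2, choosing a half.} On $Y(Q)$ we have $P=N=0$. There $H=\adj(X-Q')$ has rank at most 1, so
$(H\ones)(\mu'H)=NH=0$. Since $Y(Q)$ is irreducible, $H\ones$ or $\mu'H$ vanishes on all of it. Put
$(\lambda,R,b)=(\mu',Q',\ones)$ in the first case and $(\lambda,R,b)=(\ones^\top,Q'^\top,\mu'^\top)$ in the second. In both cases
$v=\adj(X-R)b$ vanishes on $Y(Q)$, and
\[
 (X-R)v=Pb,\qquad\lambda v=N .
\]

\emph{Step 3, an intertwiner.} By the rule of Cramer, $v_j$ defines a section of $\cO(\mathbf n-\epsilon_{a(j)})$. It is a section of
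$\mathcal I_{\mathcal Y}(\mathbf n-\epsilon_{a(j)})$, because $\mathcal Y$ is integral and $Y(Q)$ is dense in it. Twist~\eqref{eq:HB} by
$\cO(-\epsilon_c)$. This bundle has no cohomology, and $\cO(\epsilon_{c'}-\epsilon_c)$ has no sections for $c'\ne c$. So the sections of
$\mathcal I_{\mathcal Y}(\mathbf n-\epsilon_c)$ are spanned by the $u_j$ with $a(j)=c$. Hence $v=Su$ for a constant matrix $S$ that is block
diagonal for the classes.

Since $S$ commutes with $X$, the identities $(X-R)Su=Pb$ and $S(X-Q)u=PS\ones$ give
\[
 (SQ-RS)u=P\,(b-S\ones).
\]
The polynomials $P,u_1,\dots,u_d$ are linearly independent. Indeed, a relation among them gives a section
$(c_0,(c_jt_{a(j)})_j)$ of $\mathcal F$ that maps to $0$ in~\eqref{eq:HB}. It is then the image of a constant $\varphi$, and the
coefficients of the $s_c$ show that $\varphi=0$. Therefore $RS=SQ$ and $b=S\ones$. From $\lambda Su=N=\pi u$ we also get $\lambda S=\pi$.

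\emph{Step 4, the path law.} Let $E_c$ be the coordinate projection on the class $c$. It commutes with $S$, so
\[
 \lambda E_{c_0}e^{t_1R}E_{c_1}\cdots e^{t_pR}E_{c_p}b=\pi E_{c_0}e^{t_1Q}E_{c_1}\cdots e^{t_pQ}E_{c_p}\ones
\]
for all classes $c_0,\dots,c_p$ and times $t_1,\dots,t_p\ge0$. In the first case of Step 2 this says that the aggregated paths have
the same finite-dimensional distributions. In the second case, transposing the left side shows that the second path has those of the
time reversal of the first.
\end{proof}

\section{Open questions}

Theorem~\ref{thm:three} needs a positive start, while~\cite{pem} treats every start for the full occupation vector. Do 3 observables
suffice from a start with zeros, such as a single state? Example~\ref{ex:product} uses parallelograms among the values of $f$, and a
parabola contains none. Do the sample mean and variance of an injective signal already suffice for every chain? Finally, the
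functional of Donsker and Varadhan is the large deviation counterpart of the occupation law. Is it determined, for every chain, by the
rate function of a bounded number of observables in general position?

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{alahmadieh}
A.~Al Ahmadieh, The fiber of the principal minor map, preprint, arXiv:2309.00806, 2023.

\bibitem{ahl}
G.~Alexandrovich, H.~Holzmann, A.~Leister, Nonparametric identification and maximum likelihood estimation for hidden Markov models,
Biometrika 103 (2016) 423--434.

\bibitem{amr}
E.~S.~Allman, C.~Matias, J.~A.~Rhodes, Identifiability of parameters in latent structure models with many observed variables, Ann.
Statist. 37 (2009) 3099--3132.

\bibitem{aravind}
A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, C.~Saha, Learning read-once determinants and the principal minor assignment
problem, preprint, arXiv:2603.04255, 2026.

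\bibitem{ax}
J.~Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971) 252--268.

\bibitem{beauville}
A.~Beauville, Determinantal hypersurfaces, Michigan Math. J. 48 (2000) 39--64.

\bibitem{bruderer}
M.~Bruderer, L.~D.~Contreras-Pulido, M.~Thaller, L.~Sironi, D.~Obreschkow, M.~B.~Plenio, Inverse counting statistics for stochastic and
open quantum systems: the characteristic polynomial approach, New J. Phys. 16 (2014) 033030.

\bibitem{cggr}
A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj, Characterizing and testing principal minor equivalence of matrices, in: Proc. STOC 2025,
pp.~1067--1078.

\bibitem{eisenbud}
D.~Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, New York, 1995.

\bibitem{fredkinrice}
D.~R.~Fredkin, J.~A.~Rice, On aggregated Markov processes, J. Appl. Probab. 23 (1986) 208--214.

\bibitem{gallai}
T.~Gallai, Transitiv orientierbare Graphen, Acta Math. Acad. Sci. Hungar. 18 (1967) 25--66.

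\bibitem{golumbic}
M.~C.~Golumbic, Algorithmic Graph Theory and Perfect Graphs, Academic Press, New York, 1980.

\bibitem{jouanolou}
J.-P.~Jouanolou, Th\'eor\`emes de Bertini et applications, Birkh\"auser, Boston, 1983.

\bibitem{larget}
B.~Larget, A canonical representation for aggregated Markov processes, J. Appl. Probab. 35 (1998) 313--324.

\bibitem{loewy}
R.~Loewy, Principal minors and diagonal similarity of matrices, Linear Algebra Appl. 78 (1986) 23--64.

\bibitem{opanasyuk}
O.~Opanasyuk, A.~Barth, T.-O.~Peulen, S.~Felekyan, S.~Kalinin, H.~Sanabria, C.~A.~M.~Seidel, Unraveling multi-state molecular dynamics in
single-molecule FRET experiments. II, J. Chem. Phys. 157 (2022) 031501.

\bibitem{pem}
A.~Pemmasani, What the occupation law of a finite Markov chain determines: time reversal and principal minors, preprint,
arXiv:2611.14587, 2026.

\bibitem{petrie}
T.~Petrie, Probabilistic functions of finite state Markov chains, Ann. Math. Statist. 40 (1969) 97--115.

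\bibitem{stk}
Y.~Santoso, J.~P.~Torella, A.~N.~Kapanidis, Characterizing single-molecule FRET dynamics with probability distribution analysis,
ChemPhysChem 11 (2010) 2209--2219.

\bibitem{zs}
V.~E.~Zakharov, A.~B.~Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, Funct.
Anal. Appl. 13 (1979) 166--174.

\bibitem{zgrn}
X.~Zhu, A.~B.~Goldberg, M.~Rabbat, R.~Nowak, Learning bigrams from unigrams, in: Proc. ACL-08: HLT, 2008, pp.~656--664.

\end{thebibliography}
}
\end{document}
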